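# A short proof of generic transversality for scalar parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $\partial_tu=\Delta u+f(x,u,\nabla u)$ on a bounded domain of $\mathbb R^d$. Brunovský, Joly and Raugel proved that, for generic $f$, the orbits connecting hyperbolic equilibria or periodic orbits are transverse. We give a simpler proof of their theorem. Their study of singular nodal sets, and the strong unique continuation on which it rests, are replaced by two applications of the chain rule. The perturbation argument treats one orbit at a time and uses Sard's theorem only in finite dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded $C^{2,\gamma}$ domain, with $0<\gamma\le1$. Fix $p>d$ and $\alpha\in(\frac12+\frac d{2p},1)$. We write $\Delta_D$ for the Dirichlet Laplacian on $X=L^p(\Omega)$ and set $X^\alpha=D((-\Delta_D)^\alpha)$, a space which embeds in $C^1(\overline\Omega)$. The equation

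$$\partial_tu=\Delta u+f(x,u,\nabla u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{1.1}$$

defines a local semiflow $S_f(t)$ on $X^\alpha$. A *critical element* is an equilibrium or a periodic orbit. A solution is *complete* if it is defined for all $t\in\mathbb R$.

The nonlinearity ranges over $\mathfrak C^r=C^r(\overline\Omega\times\mathbb R\times\mathbb R^d,\mathbb R)$, which is a Baire space for the Whitney topology [11]. A set is *generic* if its complement is meagre. The result to be proved is Theorem 1.1 of [4].

**Theorem 1.1. Generic transversality (Brunovský, Joly, Raugel).**
*Let $r\ge2$ and $f_0\in\mathfrak C^r$. Let $\mathcal C_0^-$ and $\mathcal C_0^+$ be hyperbolic critical elements of $S_{f_0}$, possibly equal. Then $f_0$ has a neighborhood $\mathcal O$ in $\mathfrak C^r$, with a generic subset $\mathfrak G\subset\mathcal O$, such that:*

*i) $\mathcal C_0^\pm$ extend to families $\mathcal C^\pm(f)$ of hyperbolic critical elements of $S_f$, depending smoothly on $f\in\mathcal O$;*

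*ii) $W^u(\mathcal C^-(f))\pitchfork W^s(\mathcal C^+(f))$ for every $f\in\mathfrak G$.*

As in [4], there is no growth condition on $f$, and solutions may blow up.

**Observing a trajectory at one point.**
A perturbation $h$ of $f$ acts on a solution $u$ through the function $h\circ J_u$, where

$$J_u(x,t)=(x,u(x,t),\nabla u(x,t)).$$

To concentrate this action near one point $(x,t)$, one must know that the value $J_u(x,t)$ is taken neither at another time nor on the limiting critical elements. This is the central difficulty of Theorem 1.1. The following statement settles both questions.

**Theorem 1.2. Pointwise observability.**
*Let $f\in\mathfrak C^2$. Let $u$ and $w$ be complete solutions of (1.1), where $u$ is not an equilibrium. Then, for all $(x,t)$ in a generic subset of $\Omega\times\mathbb R$ and all $s\in\mathbb R$,*

$$J_u(x,t)=J_w(x,s)\quad\Longrightarrow\quad u(t)=w(s)\ \text{ in }X^\alpha.\tag{1.2}$$

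In [4], properties of this kind are obtained for $f\in C^\infty$. The proof there combines interior estimates of all orders, the strong unique continuation theorems of [2, 7], and a decomposition of singular nodal sets according to the order of vanishing.

We need none of these. We solve the single equation $u(x,t)=w(x,s)$ for the time, $t=\theta(x,s)$. If the gradients also agree on an open set of points $(x,s)$, the chain rule gives $\nabla_x\theta=0$, and (1.1) then gives $\partial_s\theta=1$. So $w$ is a time translate of $u$ on an open set, and ordinary unique continuation applies.

The passage to Theorem 1.1 is also shorter than in [4]. We do not need unique continuation from open sets for the adjoint equation, nor a region of perturbation adapted to all connecting orbits at once, nor the Sard–Smale theorem.

**Historical background and sources of the proof.**
For vector fields, generic transversality is part of the theorem of Kupka [14] and Smale [17]. For parabolic equations in one space dimension, the zero number makes transversality automatic in most cases: see Henry [10], Czaja and Rocha [6], and Joly and Raugel [13]. In higher dimension, Brunovský and Poláčik [5] treated the gradient case $f=f(x,u)$. The general case is due to [4].

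We keep the overall strategy of [4, 5, 13], in which a perturbation is tested against a solution of the adjoint equation. The bump function of Proposition 5.1 is the one of [4, Proposition 6.1]. The idea of forcing a change of time to be a translation, and of combining this with Sard's theorem and unique continuation, comes from the work of Floer, Hofer and Salamon on Floer's equation [8, Section 4]. Our contribution is to make it work for (1.1), where equality of the gradients takes over the role of the Cauchy–Riemann structure. Section 3.2 recalls the construction of invariant manifolds by Irwin [12] and Wells [18]. The appendix is a version of the usual parametric transversality argument [1].

**Plan of the article.**
Sections 2 and 3 collect what we need about the equation and its invariant manifolds. Theorem 1.2 is proved in Section 4, and Theorem 1.1 in Section 5. Section 6 contains two remarks, and the appendix contains the application of Sard's theorem to the nonlinearity.

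## 2. Basic facts on the parabolic equation

### 2.1. Smooth dependence on the nonlinearity

Set $Q_R=\overline\Omega\times[-R,R]^{d+1}$. Since $\partial\Omega$ is Lipschitz, polynomials are dense in $C^r(Q_R)$. The seminorms $\|f\|_{C^r(Q_R)}$, $R\in\mathbb N$, therefore define a second countable topology on $\mathfrak C^r$, called the *weak* topology.

We use only two features of the Whitney topology. Weakly open sets are Whitney open. Also, $f+h$ tends to $f$ when $h$ tends to $0$ in $C^r$ norm with support in a fixed compact set.

As in [4, Appendix A], smoothness in $f$ is understood through restrictions to compact sets. Let $Y$ and $Y'$ be Banach spaces. A map $F$ from a weakly open subset of $Y\times\mathfrak C^r$ to $Y'$ is called *smooth* if, on a weak neighborhood of each point,

$$F(y,f)=\hat F(y,f|_{Q_R})\tag{2.1}$$

for some $R$. Here $\hat F$ is defined on an open subset of $Y\times C^r(Q_R)$, and its restriction to $Y\times C^k(Q_R)$ is required to be $C^k$ for every $k\ge r$.

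Composition preserves smoothness. So does the implicit function theorem, because a continuous solution of a $C^k$ equation with invertible partial derivative is $C^k$.

**Proposition 2.1.** *The map $(t,v,f)\mapsto S_f(t)v\in X^\alpha$, $t>0$, has a weakly open domain and is smooth. Complete solutions belong to $C^1(\mathbb R,X^\alpha)\cap C^0(\mathbb R,D(\Delta_D))$, hence to $C^1(\overline\Omega\times\mathbb R)$.*

**Proof.** Consider a sectorial equation whose nonlinearity is a $C^k$ map into $X$ of the state in $X^\alpha$ and of a Banach parameter. By [9, Theorem 3.4.4, Corollaries 3.4.5 and 3.4.6], its solution is a $C^k$ function of the positive time, the initial value and the parameter, on an open domain. Its derivatives solve the differentiated equations. This applies to $(v,f)\mapsto f(\cdot,v,\nabla v)$, which is $C^k$ on $\{v\in X^\alpha:\|v\|_{C^1}<R\}\times C^k(Q_R)$. Continuity in $D(\Delta_D)$ then follows from (1.1). ∎

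### 2.2. The linearized equation

Let $u$ be a complete solution and let $T>0$. The coefficients $a=f_u\circ J_u$ and $b=f_{\nabla u}\circ J_u$ are bounded and Lipschitz in $t$ on $\overline\Omega\times[0,T]$. Consider

$$\partial_tv=\Delta_Dv+av+b\cdot\nabla v+g.\tag{2.2}$$

By [9, Theorems 7.1.3 and 7.1.4], the homogeneous equation has an evolution operator $U(t,s)$. It is strongly continuous on $X$ and on $X^\alpha$, and $\|U(t,s)\|_{X\to X^\alpha}\le C(t-s)^{-\alpha}$. Set

$$\Lambda g=\int_0^TU(T,s)g(s)\,ds\in X^\alpha.$$

If $g:[0,T]\to X$ is Hölder continuous, then $\Lambda g$ is the value at time $T$ of the solution of (2.2) with $v(0)=0$. In particular, for $h\in C_c^\infty(\mathbb R^{2d+1})$,

$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}S_{f+\varepsilon h}(T)u(0)=\Lambda(h\circ J_u).\tag{2.3}$$

**Proposition 2.2.** *Let $\mathcal F$ be a family of nonnegative continuous functions on $\overline\Omega\times[0,T]$. Assume that, for every nonempty open set $V\subset\Omega\times(0,T)$, some nonzero $g\in\mathcal F$ vanishes outside $V$. Then $\Lambda\mathcal F$ spans a dense subspace of $X^\alpha$.*

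**Proof.** Let $\ell\in(X^\alpha)^*$ vanish on $\Lambda\mathcal F$, and set $\psi(s)=\ell\circ U(T,s)\in X^*$ for $s<T$. This function is weakly continuous and its norm is $O((T-s)^{-\alpha})$. Hence $\psi\in L^1(\Omega\times(0,T))$, and

$$\ell(\Lambda g)=\iint\psi g\,dx\,dt\qquad\text{for every continuous }g.$$

We claim that $\psi$ has a continuous representative on $\Omega\times(0,T)$. For a test function $\varphi$ on this set, $\Lambda(\partial_t\varphi-\Delta\varphi-a\varphi-b\cdot\nabla\varphi)=\varphi(T)=0$. Thus $(\partial_t+\Delta)\psi=\operatorname{div}(b\psi)-a\psi$ in the sense of distributions. Let $H$ be the Gaussian fundamental solution of $\partial_t+\Delta$. For any cutoff $\chi\in C_c^\infty(\Omega\times(0,T))$, we get

$$\chi\psi=H*(c_0\psi)+\sum_{i=1}^d\partial_{x_i}H*(c_i\psi),$$

where the functions $c_i$ are bounded and supported in $\operatorname{supp}\chi$. The kernels $H$ and $\partial_{x_i}H$ lie in $L^\rho_{\rm loc}$ for $1\le\rho<\frac{d+2}{d+1}$. Take $\rho=\frac{d+3}{d+2}$. By Young's inequality, each use of this identity improves $\psi\in L^q_{\rm loc}$ by lowering $1/q$ by $\frac1{d+3}$. Starting from $q=1$, we reach $q=d+3$, the exponent conjugate to $\rho$. The convolutions are then continuous, which proves the claim.

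If $\psi$ were not zero, it would have a strict sign on some nonempty open set $V$. The corresponding $g\in\mathcal F$ would give $\ell(\Lambda g)\neq0$. So $\psi=0$, and $\ell(v)=\lim_{s\to T}\ell(U(T,s)v)=0$ for all $v\in X^\alpha$. The Hahn–Banach theorem concludes the proof. ∎

### 2.3. Unique continuation

We use two classical theorems. Let $I$ be a compact interval of positive length. Let $v\in C^1(I,L^2(\Omega))\cap C^0(I,H^2\cap H_0^1(\Omega))$ solve $\partial_tv=\Delta v+av+b\cdot\nabla v$, with $a$ and $b$ bounded. Then $v\equiv0$ on $\Omega\times I$ in each of the following cases:

- $v(t_0)=0$ for some $t_0\in I$ (forward uniqueness, and backward uniqueness [3, Théorème II.1]);
- $v=0$ on $B\times I$ for some open ball $B\subset\Omega$ [16].

The difference of two complete solutions of (1.1) satisfies such an equation on every compact interval. This gives the following statement.

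**Proposition 2.3.** *Two complete solutions of (1.1) are identical if they agree at one time, or on a nonempty open subset of $\Omega\times\mathbb R$.*

## 3. The dynamics near a critical element

### 3.1. Hyperbolicity, invariant manifolds and transversality

An equilibrium $z$ is *hyperbolic* if the derivative of $S_f(1)$ at $z$ has no spectrum on the unit circle. A periodic orbit through $z$, of period $\omega$, is *hyperbolic* if the spectrum of the derivative of $S_f(\omega)$ at $z$ meets the unit circle only in the algebraically simple eigenvalue $1$. The choice of $z$ and of the period does not matter.

Let $\mathcal C$ be a hyperbolic critical element. The sets $W^u(\mathcal C)$ and $W^s(\mathcal C)$ are formed by the solutions which tend to $\mathcal C$ as $t\to-\infty$ and as $t\to+\infty$ respectively. We recall the classical facts which give a meaning to Theorem 1.1; see [9, Theorems 5.2.1 and 6.1.9] and [15, Section 14].

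These sets are injectively immersed manifolds. The first has finite dimension and the second has finite codimension. At points of $\mathcal C$, their tangent spaces span $X^\alpha$. Their manifold structures are obtained from the local manifolds by taking images, respectively preimages, under the semiflow. Thus, along a complete solution $u$ lying in the manifold concerned, $\partial_tu(t)$ is a tangent vector and, for $s<t$,

$$T_{u(t)}W^u=U(t,s)\,T_{u(s)}W^u,\qquad T_{u(s)}W^s=U(t,s)^{-1}\big(T_{u(t)}W^s\big).\tag{3.1}$$

We write $W^u(\mathcal C^-)\pitchfork W^s(\mathcal C^+)$ if, at every common point $v$, the space $T_vW^u$ contains a closed complement of $T_vW^s$. Since $T_vW^u$ has finite dimension, this amounts to $T_vW^u+T_vW^s=X^\alpha$.

### 3.2. Local manifolds with a parameter

The next proposition is the stable manifold theorem for a Poincaré map. We recall its proof, following [12, 18], in order to record property c).

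**Proposition 3.1.** *Let $\mathcal C_0$ be a hyperbolic critical element of $S_{f_0}$. There are a weakly open neighborhood $\mathcal O$ of $f_0$, an open ball $B\subset\mathbb R^n$, a weakly open set $\mathcal N\subset X^\alpha\times\mathcal O$ and smooth maps*

$$\iota:B\times\mathcal O\to X^\alpha,\qquad G:\mathcal N\to\mathbb R^m,$$

*such that the following holds for all $f,\tilde f\in\mathcal O$.*

*a) $S_f$ has a hyperbolic critical element $\mathcal C(f)$, and $\mathcal C(f_0)=\mathcal C_0$. It is the orbit of a point $z(f)=S_f(\omega(f))z(f)$, where $z$ and $\omega>0$ are smooth.*

*b) The map $\iota(\cdot,f)$ parametrizes a submanifold $D_f^u$ of $W^u(\mathcal C(f))$. The map $G(\cdot,f)$ is a submersion, whose zero set $D_f^s$ is a submanifold of $W^s(\mathcal C(f))$. Every solution in $W^u$ meets $D^u_f$ at times tending to $-\infty$, and every solution in $W^s$ meets $D^s_f$ at times tending to $+\infty$.*

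*c) Let $u$ be a complete solution for $f$. If $u(0)=\iota(\xi,f)$ and $\tilde f\circ J_u=f\circ J_u$ for $t\le0$, then $u(0)=\iota(\xi,\tilde f)$. If $u(T)\in D^s_f$ and $\tilde f\circ J_u=f\circ J_u$ for $t\ge T$, then $u(T)\in D^s_{\tilde f}$.*

**Proof.** a) Fix $z_0\in\mathcal C_0$. For an equilibrium, set $\Sigma=X^\alpha$ and $\tau\equiv1$. For a periodic orbit, let $\Sigma$ be a closed affine hyperplane through $z_0$, transverse to the orbit. For $(v,f)$ near $(z_0,f_0)$, let $\tau(v,f)$ be the unique time near the minimal period such that $S_f(\tau)v\in\Sigma$.

In both cases $P_f(v)=S_f(\tau(v,f))v$ is smooth. Hyperbolicity means that $A=DP_{f_0}(z_0)$, acting on $E=\Sigma-z_0$, has no spectrum on the unit circle. The implicit function theorem gives a unique fixed point $z(f)$ of $P_f$ near $z_0$. It is smooth in $f$ and remains hyperbolic. Set $\omega(f)=\tau(z(f),f)$. In the first case $z(f)$ is an equilibrium, since $S_f(t)z(f)$ is also a fixed point near $z_0$ for small $t$.

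b) Let $E=E^s\oplus E^u$ be the spectral splitting of $A$, with projections $\pi^s$ and $\pi^u$. The space $E^u$ has finite dimension because $A$ is compact. Set $F_f(y)=P_f(z(f)+y)-z(f)$. In the Banach spaces of sequences in $E$ tending to zero, with the supremum norm, consider the two problems

$$y_{i+1}=F_f(y_i)\ \ (i\ge0),\quad\pi^sy_0=\eta;\qquad\qquad y_{i+1}=F_f(y_i)\ \ (i<0),\quad\pi^uy_0=\xi.\tag{3.2}$$

These equations are smooth, since a convergent sequence has relatively compact range. Their linearizations at $y=0$, $f=f_0$ are invertible: one solves $y_{i+1}-Ay_i=e_i$ by geometric series, forward in $E^s$ and backward in $E^u$. Hence, for $\|\eta\|,\|\xi\|<\delta$ and $f$ in a weak neighborhood $\mathcal O$ of $f_0$, each problem has a unique solution in a fixed small ball. The initial terms $y_0=\sigma^s(\eta,f)$ and $y_0=\sigma^u(\xi,f)$ are smooth.

Extend $\pi^s$ to a bounded projection of $X^\alpha$ onto $E^s$. Identify its kernel with $\mathbb R^m$, and $E^u$ with $\mathbb R^n$. Define

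$$\iota(\xi,f)=z(f)+\sigma^u(\xi,f),\qquad G(z(f)+y,f)=y-\sigma^s(\pi^sy,f)\in\ker\pi^s,$$

for $\|\xi\|<\delta$ and $\|\pi^sy\|<\delta$. The derivative of $G(\cdot,f)$ is the identity on $\ker\pi^s$, so it is onto.

The graphs $D^u_f$ and $D^s_f$ are the local unstable and stable manifolds of $P_f$. As usual for a Poincaré map or a time-one map, a solution tends to $\mathcal C(f)$ in either time direction exactly when it runs through an orbit of $P_f$ converging to $z(f)$ in that direction. After subtraction of $z(f)$, every sufficiently remote tail of such an orbit is a small solution of (3.2). This proves b).

c) By continuity, $f$ and $\tilde f$ also agree along $\mathcal C(f)$. So $\mathcal C(f)$ and the half-orbit of $u$ under consideration solve the equation for $\tilde f$ too. By the uniqueness of $\tau$ and $z$, we have $z(\tilde f)=z(f)$, and the sequence $(y_i)$ carried by the half-orbit solves (3.2) for $\tilde f$. Uniqueness in (3.2) gives the conclusion. ∎

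## 4. A one-to-one property of complete solutions

**Proof of Theorem 1.2.**

*First step: the open set $\{\partial_tu\ne0\}$ is dense.* Suppose that $\partial_tu$ vanishes on a nonempty open set. For every small $c$, the solutions $u(\cdot+c)$ and $u$ agree on a smaller open set. By Proposition 2.3 they are identical. So $u$ is an equilibrium, which is excluded.

*Second step: coincidences of the values and of the gradients.* Set

$$M=\{(x,t,s)\in\Omega\times\mathbb R^2:\ u(x,t)=w(x,s),\ \ \partial_tu(x,t)\neq0,\ \ u(t)\ne w(s)\},$$

$$Z=\{(x,t,s)\in M:\ \nabla u(x,t)=\nabla w(x,s)\}.$$

The last two conditions defining $M$ are open. By the implicit function theorem, $M$ is a $C^1$ manifold of dimension $d+1$, which is locally a graph $t=\theta(x,s)$. The set $Z$ is closed in $M$. We claim that it has empty interior in $M$.

Otherwise $Z$ contains such a graph over the product $B\times I$ of an open ball and an open interval. Differentiating the identity $u(x,\theta(x,s))=w(x,s)$ gives

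$$\nabla u+\partial_tu\,\nabla_x\theta=\nabla w,\qquad\partial_tu\,\partial_s\theta=\partial_sw,\tag{4.1}$$

where the derivatives of $u$ are taken at $(x,\theta(x,s))$.

On $Z$ we have $\nabla u=\nabla w$ and $\partial_tu\neq0$. The first identity therefore gives $\nabla_x\theta=0$, that is, $\theta=\theta(s)$. So the functions $u(\theta(s))$ and $w(s)$ agree on the whole ball $B$. The right-hand sides of (1.1) for these two functions then agree on $B$, whence $\partial_tu=\partial_sw$. The second identity now gives $\theta'=1$, so $\theta(s)=s+c$.

Thus the solutions $u(\cdot+c)$ and $w$ agree on $B\times I$. By Proposition 2.3, $u(\theta(s))=w(s)$ in $X^\alpha$. This contradicts the definition of $M$ and proves the claim.

*Third step: projection.* The map $\pi(x,t,s)=(x,t)$ from $M$ to $\Omega\times\mathbb R$ is a $C^1$ map between manifolds of the same dimension. Its set of critical values is a countable union of compact sets, and has measure zero by Sard's theorem. It is therefore meagre.

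The regular points of $\pi$ are covered by countably many open sets $N$ which $\pi$ maps homeomorphically onto open sets. By the second step, each $\pi(Z\cap N)$ is nowhere dense. Hence $\pi(Z)$ is meagre.

Finally, (1.2) holds for all $s$ at every point outside the meagre set $\pi(Z)\cup\{\partial_tu=0\}$. ∎

## 5. Generic transversality

### 5.1. A localized perturbation

**Proposition 5.1.** *Let $u$ be a complete solution which tends to critical elements $\mathcal C^\pm$ as $t\to\pm\infty$ and does not lie in $\mathcal C^-$. For every nonempty open set $V\subset\Omega\times\mathbb R$, there is a nonnegative $h\in C_c^\infty(\mathbb R^{2d+1})$ such that $h\circ J_u$ vanishes outside $V$ but not identically.*

**Proof.** Let $w_\pm$ be complete solutions describing $\mathcal C^\pm$. The curve $t\mapsto u(t)$ is injective and avoids $\mathcal C^\pm$. Indeed, otherwise $u$ would be periodic or constant by Proposition 2.3, and would then lie in its limit set $\mathcal C^-$.

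Apply Theorem 1.2 with $w=u$, $w=w_-$ and $w=w_+$. By Baire's theorem, the three generic sets have a common point $(x_0,t_0)\in V$. Then $J_u(x_0,t_0)$ does not belong to

$$K=J_u\big((\overline\Omega\times\mathbb R)\setminus V\big)\ \cup\ J_{w_-}(\overline\Omega\times\mathbb R)\ \cup\ J_{w_+}(\overline\Omega\times\mathbb R).$$

The set $K$ is compact, because $u(t)$ tends to $\mathcal C^\pm$ in $C^1(\overline\Omega)$. It suffices to take a bump function $h\ge0$ which is positive at $J_u(x_0,t_0)$ and vanishes on $K$. ∎

### 5.2. Proof of Theorem 1.1

Apply Proposition 3.1 to $\mathcal C_0^-$ and to $\mathcal C_0^+$, and let $\mathcal O$ be the intersection of the two neighborhoods. This gives i). With the map $\iota$ of $\mathcal C^-$ and the map $G$ of $\mathcal C^+$, set

$$\Phi(\xi,T,f)=G\big(S_f(T)\iota(\xi,f),\,f\big)\in\mathbb R^m.$$

The domain of $\Phi$ consists of the points $(\xi,T,f)\in B\times(0,\infty)\times\mathcal O$ at which this expression is defined and $\iota(\xi,f)\notin\mathcal C^-(f)$. It is weakly open, since the compact set $\mathcal C^-(f)$ varies continuously with $f$. The map $\Phi$ is smooth.

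*First step: $D_f\Phi$ is onto at every zero.* Let $\Phi(\xi,T,f)=0$, and let $u$ be the complete solution with $u(0)=\iota(\xi,f)$. It satisfies the hypotheses of Proposition 5.1, and $u(T)\in D^s_f$.

Let $h\in C_c^\infty(\mathbb R^{2d+1})$ be such that $h\circ J_u$ vanishes for $t\notin(0,T)$. By Proposition 3.1 c), for small $\varepsilon$,

$$\iota(\xi,f+\varepsilon h)=u(0),\qquad G(u(T),f+\varepsilon h)=0.$$

The chain rule and (2.3) therefore give

$$D_f\Phi(\xi,T,f)\,h=D_vG(u(T),f)\,\Lambda(h\circ J_u).$$

By Propositions 5.1 and 2.2, these vectors $\Lambda(h\circ J_u)$ form a dense subspace of $X^\alpha$. The continuous surjection $D_vG(u(T),f)$ maps it onto a dense subspace of $\mathbb R^m$, that is, onto $\mathbb R^m$.

By Proposition A.1, there is thus a generic set $\mathfrak G\subset\mathcal O$ such that, for $f\in\mathfrak G$, the derivative $D_{(\xi,T)}\Phi$ is onto at every zero of $\Phi(\cdot,\cdot,f)$.

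*Second step: transversality.* Let $f\in\mathfrak G$, and let $v$ belong to both $W^u=W^u(\mathcal C^-(f))$ and $W^s=W^s(\mathcal C^+(f))$. If $v\in\mathcal C^-(f)$, the two critical elements coincide, and transversality at $v$ follows from hyperbolicity.

Otherwise, by Proposition 3.1 b), we may choose the time origin of the solution $u$ through $v$ so that

$$u(0)=\iota(\xi,f),\qquad u(t)=v,\qquad u(T)\in D^s_f,\qquad0<t<T.$$

Then $(\xi,T,f)$ is a zero of $\Phi$. The derivative of $(\xi,T)\mapsto S_f(T)\iota(\xi,f)$ takes its values in $T_{u(T)}W^u$. The kernel of $D_vG(u(T),f)$ is $T_{u(T)}D^s_f\subset T_{u(T)}W^s$. Since $D_{(\xi,T)}\Phi$ is onto,

$$T_{u(T)}W^u+T_{u(T)}W^s=X^\alpha.$$

Let $y\in X^\alpha$. By this equality and the first identity in (3.1), there is $y^u\in T_vW^u$ such that $U(T,t)(y-y^u)\in T_{u(T)}W^s$. The second identity gives $y-y^u\in T_vW^s$. Hence $T_vW^u+T_vW^s=X^\alpha$, which proves ii). ∎

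## 6. Further remarks

**Other topologies.** The exceptional sets in the proof of Proposition A.1 are locally closed for the weak topology and have empty interior for the Whitney topology. So Theorem 1.1 holds for every topology between these two, such as that of uniform $C^r$ convergence.

**The Kupka–Smale property.** The hyperbolicity of the critical elements is a hypothesis here. We do not address the generic hyperbolicity of periodic orbits, which is left open in [4, Appendix C].

## A. Appendix: Sard's theorem and the Whitney topology

**Proposition A.1.** *Let $\mathcal D\subset\mathbb R^N\times\mathfrak C^r$ be weakly open and let $\Phi:\mathcal D\to\mathbb R^m$ be smooth. Assume that, at every zero $(z,f)$, the map $h\in C_c^\infty(\mathbb R^{2d+1})\mapsto D_f\Phi(z,f)h$ is onto. Then, for generic $f\in\mathfrak C^r$, the derivative $D_z\Phi(z,f)$ is onto at every zero of $\Phi(\cdot,f)$.*

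**Proof.** By second countability, $\mathcal D$ is a countable union of products $K\times\mathcal V$, where $K$ is a closed ball, $\mathcal V$ is weakly open, and a single representation (2.1) holds near $K\times\mathcal V$. It suffices to show that each set

$$\mathcal B=\{f\in\mathcal V:\ \text{for some }z\in K,\ \Phi(z,f)=0\text{ and }D_z\Phi(z,f)\text{ is not onto}\}$$

is nowhere dense. Since $K$ is compact, $\mathcal B$ is closed in $\mathcal V$. It remains to see that its Whitney interior is empty.

Suppose that $f$ is an interior point. Let $\chi$ be a smooth cutoff equal to $1$ on $Q_R$ and supported in $Q_{R+1}$, with $R$ as in (2.1). Replace $f$ by $f+\chi(P-f)$, where $P$ is a polynomial close to $f$ in $C^r(Q_{R+1})$. We may thus assume that $f$ is $C^\infty$ on $Q_R$.

The zeros of $\Phi(\cdot,f)$ in $K$ form a compact set, and surjectivity is an open condition. So there are $h_1,\dots,h_k\in C_c^\infty(\mathbb R^{2d+1})$ such that the vectors $D_f\Phi(z,f)h_i$ span $\mathbb R^m$ at each of these zeros. The map

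$$\Psi(z,\lambda)=\Phi\Big(z,\ f+\sum_i\lambda_ih_i\Big)$$

is $C^\infty$ near $K\times\{0\}$. Its zeros at which $D_\lambda\Psi$ is onto form a finite-dimensional $C^\infty$ manifold $\mathcal M$. By compactness, $\mathcal M$ contains all zeros with $z\in K$ and $\lambda$ small.

By Sard's theorem, the projection $(z,\lambda)\in\mathcal M\mapsto\lambda$ has arbitrarily small regular values. Let $(z,\lambda)\in\mathcal M$ lie above such a value. For every $\mu\in\mathbb R^k$ there is $\zeta\in\mathbb R^N$ with $D_z\Psi\,\zeta+D_\lambda\Psi\,\mu=0$. Since $D_\lambda\Psi$ is onto, so is $D_z\Psi$.

Hence $f+\sum_i\lambda_ih_i\notin\mathcal B$ for arbitrarily small $\lambda$. The functions $h_i$ have compact support, so this contradicts the choice of $f$ as an interior point. ∎
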